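\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\Sd}{\mathbb{S}^{d}}
\newcommand{\Lp}{\mathbb{L}_{p}}
\newcommand{\W}[1]{\mathbb{W}_{p}^{#1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LB}{\Delta^{*}}
\newcommand{\Pt}{\widetilde{P}}

\title{Riemann localisation on the sphere\\ without asymptotic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Sloan and Womersley estimated the local convolution on $\Sd$, $d\ge2$,
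which is the part of a Fourier-Laplace partial sum contributed by points
outside a fixed spherical cap. Their bounds show that, for smooth functions,
Riemann localisation holds when $d=2$, fails when $d\ge3$, and is restored in
every dimension by a smooth filter. We give a short proof of their upper bound,
lower bound and filtered upper bound. It uses no asymptotics of Jacobi
polynomials or of kernels. Both upper bounds come from multiplying the kernel
by a power of $1-t$ and integrating by parts once. The lower bound comes from
a singularity of the Gegenbauer generating function.
\end{abstract}

\section{Introduction}\label{sec:intro}

Riemann's localisation principle on the circle says that the values of an
integrable function outside a neighbourhood of a point have no effect on the
limit of its Fourier partial sums at that point. It can be read off from the
identity
\begin{equation}\label{eq:circle}
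 (1-\cos\theta)\sum_{|k|\le L}e^{ik\theta}=\cos L\theta-\cos(L+1)\theta .
\end{equation}
Away from $\theta=0$ we may divide by $1-\cos\theta$. The distant values
therefore contribute only two Fourier coefficients of a fixed integrable
function, and these tend to zero by the Riemann-Lebesgue lemma.
Telyakovski\u{\i} \cite{Tel} bounded the rate by a modulus of continuity.

Wang, Sloan and Womersley \cite{WSW} found the corresponding rates on the unit
sphere $\Sd\subset\mathbb{R}^{d+1}$, $d\ge2$, with and without a filter. Their
proof uses one-term and two-term expansions of Jacobi polynomials, the latter
derived from the Bessel expansion of Frenzen and Wong \cite{FW}. It also uses
an expansion of the filtered kernel, and separate estimates near the antipodal
point. We show that the argument behind \eqref{eq:circle} can replace all of
these.

\subsection{Fourier case}

Let $\sigma$ be the rotation-invariant probability measure on $\Sd$. We write
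$\|\cdot\|_p$ for the norm of $\Lp=\Lp(\Sd,\sigma)$, with
$\mathbb{L}_\infty:=C(\Sd)$. Put $\lambda:=(d-1)/2$, and let
$P_\ell:=C_\ell^{\lambda}/C_\ell^{\lambda}(1)$ be the normalised Gegenbauer
(Legendre) polynomial for $\Sd$. The space $\mathcal{H}_\ell$ of spherical
harmonics of degree $\ell$ has dimension $Z_\ell\asymp(\ell+1)^{2\lambda}$, and
the Laplace-Beltrami operator $\LB$ acts on it as multiplication by $-\mu_\ell$,
where $\mu_\ell:=\ell(\ell+2\lambda)$.

For a polynomial $v$ and $0<\delta<\pi$, set
\[
 (v*_\delta f)(\x):=\int_{\x\cdot\y<\cos\delta}v(\x\cdot\y)f(\y)\dd\sigma(\y),
 \qquad \x\in\Sd .
\]
The Dirichlet kernel and the \emph{Fourier local convolution} are
\[
 v_L:=\sum_{\ell=0}^{L}Z_\ell P_\ell,\qquad V_L^\delta f:=v_L*_\delta f .
\]
Following \cite{WSW}, Riemann localisation for a class $X\subset\Lp$ means
that, for all small $\delta$, $\|V_L^\delta f\|_p\to0$ for each $f\in X$.

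Let $M_tf(\x)$ be the mean of $f$ over $\{\y\in\Sd:\x\cdot\y=t\}$, so that
$M_{\cos\theta}$ is the usual translation operator. Smoothness is measured by
\[
 \omega_2(f,u)_p:=\sup_{0<\theta\le u}\|f-M_{\cos\theta}f\|_p
\]
and by the Sobolev spaces $\W{s}$, with norm
$\|f\|_{\W{s}}:=\|f\|_p+\|(-\LB)^{s/2}f\|_p$.
The next three statements are due to \cite{WSW}. They appear below as
Theorem~\ref{thm:upper}, Corollary~\ref{cor:upper} and Theorem~\ref{thm:lower}.
Throughout, $d\ge2$, $1\le p\le\infty$, $0<\delta<\pi$, and $L\ge1$ is an integer.

\begin{theorem*}[Upper bound]
There is a constant $c=c(d,\delta)$ such that every $f\in\Lp$ satisfies
\[
 \|V_L^\delta f\|_p\le c\,L^{\frac{d-1}{2}}
 \Bigl(L^{-1}\|f\|_p+\omega_2\bigl(f,L^{-\frac12}\bigr)_p\Bigr).
\]
\end{theorem*}

\begin{corollary*}[Smooth functions]
If $s\ge2$ and $f\in\W{s}$, then
$\|V_L^\delta f\|_p\le c\,L^{\frac{d-3}{2}}\|f\|_{\W{s}}$, with
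$c=c(d,p,s,\delta)$.
\end{corollary*}

\begin{theorem*}[Lower bound]
There is a constant $c=c(d,\delta)>0$ such that the constant function $\one$
satisfies $\|V_L^\delta\one\|_p\ge c\,L^{\frac{d-3}{2}}$ for infinitely many $L$.
\end{theorem*}

So localisation for $\W{s}$, $s\ge2$, holds exactly when $d=2$. The lower bound
is stated in \cite{WSW} for $\delta<\pi/2$, a restriction that our proof does
not need.

Pointwise localisation on spheres and other manifolds has a large literature;
see \cite{BC,BrC,Pin,PT}. In particular, the divergence at the centre of a cap
that underlies the lower bound is the Pinsky phenomenon, and integration by
parts against spherical means is the method of Pinsky \cite{Pin}.

\subsection{Filtered case}

Let $\kappa\ge0$ be an integer. We call $g:[0,\infty)\to\mathbb{R}$ a
\emph{filter of order $\kappa$} if it is constant on $[0,1]$, vanishes on
$[2,\infty)$, and satisfies
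\[
 g\in C^{\kappa}([0,\infty)),\qquad g|_{[1,2]}\in C^{\kappa+2}([1,2]).
\]
The filtered kernel and the \emph{filtered local convolution} are
\[
 v_{L,g}:=\sum_{\ell\ge0}g(\ell/L)\,Z_\ell P_\ell,\qquad
 V_{L,g}^\delta f:=v_{L,g}*_\delta f .
\]

\begin{theorem*}[Filtered upper bound]
For a filter $g$ of order $\kappa$ there is a constant $c=c(d,\delta,\kappa,g)$
such that every $f\in\Lp$ satisfies
\[
 \|V_{L,g}^\delta f\|_p\le c\,L^{-(\kappa-\frac d2+\frac32)}
 \Bigl(L^{-1}\|f\|_p+\omega_2\bigl(f,L^{-\frac12}\bigr)_p\Bigr).
\]
\end{theorem*}

This is Theorem~\ref{thm:filter} below. It contains \cite[Theorem~4.1]{WSW},
where $\kappa\ge1$ and $g|_{[1,2]}\in C^{\kappa+3}([1,2])$ are assumed. It gives
localisation for $\W{s}$, $s\ge2$, as soon as $\kappa>(d-5)/2$.

Filtered kernels are usually estimated by transfer to trigonometric sums
\cite{NPW,PX}, or by repeated summation by parts through Jacobi polynomials
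with increasing parameter \cite{IPX,WSW}. We use instead the fact that
multiplication by $1-t$ acts on the coefficients as a difference operator.
This device is familiar from multiplier theory; see Coifman and Weiss
\cite{CW} and Bonami and Clerc \cite{BC}. What keeps the argument short is
that the powers of this operator need not be computed. Its $m$th power
annihilates polynomials of degree less than $m$ in the eigenvalue $\mu_\ell$,
so Taylor's theorem gives the required estimate. The kernel expansions of
\cite{WSW}, which are of interest in themselves, are neither used nor reproved.

Section~\ref{sec:kernels} states what we need about the kernels.
Section~\ref{sec:fourier} treats the Fourier local convolution and
Section~\ref{sec:filter} the filtered one. The lemmas of
Section~\ref{sec:kernels} are proved in Section~\ref{sec:proofs}.

\medskip
\noindent\textbf{Notation.}
We put $\tau:=\cos\delta$. The weight $w(t)$ is the constant multiple of
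$(1-t^2)^{\lambda-1/2}$ with $\int_{-1}^1w=1$. We write
$\Pt_\ell:=C_\ell^{\lambda+1}/C_\ell^{\lambda+1}(1)$ for the analogue of
$P_\ell$ in dimension $d+2$. The letter $c$ denotes positive constants that may
change from line to line and never depend on $L$, $\ell$ or $f$.

\section{Elementary properties of kernels}\label{sec:kernels}

We use the following classical identities; see \cite[Chapter~IV]{Sz}, and
\cite[Eq.~18.10.4]{DLMF} for Laplace's integral \eqref{eq:laplace}.
\begin{gather}
 Z_\ell\int_{-1}^1P_kP_\ell\,w\dd t=
   \begin{cases}1,&k=\ell,\\0,&k\ne\ell,\end{cases}\label{eq:orth}\\
 (2\ell+2\lambda)\,tP_\ell=(\ell+2\lambda)P_{\ell+1}+\ell P_{\ell-1},
   \label{eq:rec}\\
 \bigl((1-t^2)wP_\ell'\bigr)'=-\mu_\ell\,wP_\ell,\qquad
   P_\ell'=\frac{\mu_\ell}{d}\,\Pt_{\ell-1},\label{eq:ode}\\
 P_\ell(\cos\theta)=c_d\int_0^\pi(\cos\theta+i\sin\theta\cos\phi)^\ell
   (\sin\phi)^{d-2}\dd\phi,\label{eq:laplace}\\
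 \sum_{n\ge0}\binom{n+d}{n}\Pt_n(t)\,z^n=(1-2tz+z^2)^{-\lambda-1},
   \qquad |z|<1 .\label{eq:gen}
\end{gather}
Here $-1\le t\le1$ and $P_{-1}=\Pt_{-1}=0$.

\subsection{Estimates for Legendre polynomials}

The only pointwise estimate we need is a classical and rather crude one. It
holds on the whole interval.

\begin{lemma}\label{lem:size}
For $\ell\ge1$ and $-1<t<1$,
\begin{equation}\label{eq:R}
 R_\ell(t):=\int_{-1}^tP_\ell(s)w(s)\dd s
 =-\frac1d\,(1-t^2)\,w(t)\,\Pt_{\ell-1}(t),
\end{equation}
and, with $c=c(d)$,
\begin{equation}\label{eq:size}
 |P_\ell(t)w(t)|+\ell\,|R_\ell(t)|\le c\,\ell^{-\lambda}(1-t^2)^{-1/2}.
\end{equation}
\end{lemma}

\subsection{Coefficient estimates for Dirichlet and filtered kernels}

The next lemma plays the role of \eqref{eq:circle}.

\begin{lemma}\label{lem:coef}
Let $m\ge1$ be an integer and $v$ a polynomial, and write
\[
 v=\sum_{k\ge0}a_kZ_kP_k,\qquad (1-t)^mv=\sum_{\ell\ge0}b_\ell Z_\ell P_\ell .
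\]
Then, for every $\ell\ge0$ and every polynomial $q$ of degree less than $m$,
\[
 |b_\ell|\le2^m\max_{k\ge0,\ |k-\ell|\le m}|a_k-q(\mu_k)| .
\]
\end{lemma}

For the Dirichlet kernel take $m=1$ and let $q$ be the constant $0$ or $1$.
This gives
\begin{equation}\label{eq:CD}
 (1-t)\,v_L=b_LZ_LP_L+b_{L+1}Z_{L+1}P_{L+1},\qquad |b_L|,\,|b_{L+1}|\le2,
\end{equation}
a weak form of the Christoffel-Darboux formula. For a filter, Taylor
polynomials are the natural choice of $q$.

\begin{lemma}\label{lem:filter}
Let $g$ be a filter of order $\kappa$, let $m:=\kappa+2$ and let $L\ge4m$.
Then, with $c=c(d,\kappa,g)$,
\[
 (1-t)^mv_{L,g}=\sum_{L/2\le\ell\le3L}b_\ell Z_\ell P_\ell,\qquad
 \sum_\ell|b_\ell|\le c\,L^{-\kappa-1}.
\]
\end{lemma}

\section{The Fourier local convolution}\label{sec:fourier}

\subsection{Preliminaries}

We use these standard facts; see \cite{BBP,WL}. The operator $M_t$ is a
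contraction on $\Lp$ and acts on $\mathcal{H}_\ell$ as multiplication by
$P_\ell(t)$. Spherical polynomials are dense in $\Lp$. For $s\ge2$, the space
$\W{s}$ embeds continuously in $\W{2}$. Finally, in polar coordinates about
$\x$,
\begin{equation}\label{eq:polar}
 v*_\delta f=\int_{-1}^{\tau}v(t)\,w(t)\,M_tf\dd t .
\end{equation}

The following lemma is also known. It amounts to the comparison of $\omega_2$
with a $K$-functional; see \cite[Theorem~5.1.2]{WL} and
\cite[Lemma~3.1]{WSW}. For completeness we include the usual proof by Steklov
means.

\begin{lemma}\label{lem:steklov}
Let $f$ be a spherical polynomial and let $0<u\le1$.

\noindent{\rm(i)} $\|\partial_tM_tf\|_p\le\|\LB f\|_p$ for $-1<t<1$.

\noindent{\rm(ii)} There is a spherical polynomial $\varphi$ with
\[
 \|\varphi\|_p\le\|f\|_p,\qquad \|f-\varphi\|_p\le\omega_2(f,u)_p,\qquad
 \|\LB\varphi\|_p\le3d\,u^{-2}\omega_2(f,u)_p .
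\]

\noindent{\rm(iii)} Every $F\in\W{2}$ satisfies
$\omega_2(F,u)_p\le\frac12u^2\|\LB F\|_p$.
\end{lemma}

\begin{proof}
For $0\le t<1$ let
\[
 B_t:=\frac{1}{(1-t^2)w(t)}\int_t^1w(s)\,M_s\dd s .
\]
Its total mass $\beta(t):=B_t\one$ lies in $[1/d,1]$, because $w$ is
non-increasing on $[0,1]$ and so
\[
 \frac1d(1-t^2)w(t)=\int_t^1s\,w(s)\dd s\le\int_t^1w(s)\dd s\le(1-t^2)w(t).
\]
Integrating the differential equation in \eqref{eq:ode} over $[t,1]$, for each
harmonic component of $f$, gives $\partial_tM_tf=-B_t\LB f$. This proves (i)
for $t\ge0$, and the case $t<0$ follows from $M_{-t}f(\x)=M_tf(-\x)$. A second
integration gives
\begin{equation}\label{eq:darboux}
 M_{\cos u}f-f=\int_{\cos u}^1B_t\LB f\dd t .
\end{equation}
This identity extends to $F\in\W{2}$, since its two sides then have the same
projection onto every $\mathcal{H}_\ell$. As $1-\cos u\le u^2/2$, (iii) follows.

For (ii), put
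\[
 \alpha:=\int_{\cos u}^1\beta(t)\dd t\ge\frac{1-\cos u}{d}\ge\frac{u^2}{3d},
 \qquad \varphi:=\frac1\alpha\int_{\cos u}^1B_tf\dd t .
\]
Then $\varphi$ is an average of the polynomials $M_sf$, $\cos u\le s\le1$,
which gives the first two bounds. The third holds because
$\LB\varphi=\alpha^{-1}(M_{\cos u}f-f)$ by \eqref{eq:darboux}.
\end{proof}

\subsection{Upper bounds}

\begin{theorem}\label{thm:upper}
For $f\in\Lp$ and $L\ge1$, with $c=c(d,\delta)$,
\[
 \|V_L^\delta f\|_p\le c\,L^{\lambda}
 \Bigl(L^{-1}\|f\|_p+\omega_2\bigl(f,L^{-\frac12}\bigr)_p\Bigr).
\]
\end{theorem}

Lemma~\ref{lem:steklov}(iii) and the embedding $\W{s}\subset\W{2}$ turn this
into the following bound.

\begin{corollary}\label{cor:upper}
For $s\ge2$, $f\in\W{s}$ and $L\ge1$, we have
$\|V_L^\delta f\|_p\le c\,L^{\lambda-1}\|f\|_{\W{s}}$ with $c=c(d,p,s,\delta)$.
\end{corollary}

By \eqref{eq:CD}, Theorem~\ref{thm:upper} is a special case, with $m=1$, of
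the next lemma. The lemma will also settle the filtered case.

\begin{lemma}\label{lem:main}
Let $m,L\ge1$ be integers and let $v$ be a polynomial with
$(1-t)^mv=\sum_{L/2\le\ell\le3L}b_\ell Z_\ell P_\ell$. Then, for $f\in\Lp$ and
with $c=c(d,m,\delta)$,
\[
 \|v*_\delta f\|_p\le c\,L^{\lambda}\Bigl(\sum_\ell|b_\ell|\Bigr)
 \Bigl(L^{-1}\|f\|_p+\omega_2\bigl(f,L^{-\frac12}\bigr)_p\Bigr).
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $f\in\Lp$, so we may assume that $f$ is a
spherical polynomial. The function $h(t):=(1-t)^{-m}$ and its derivative are
bounded on $[-1,\tau]$. By \eqref{eq:polar},
\[
 v*_\delta f=\sum_\ell b_\ell Z_\ell\,I_\ell f,\qquad
 I_\ell f:=\int_{-1}^\tau P_\ell(t)w(t)\,h(t)\,M_tf\dd t .
\]
Write $\omega:=\omega_2(f,L^{-1/2})_p$, and take $\varphi$ from
Lemma~\ref{lem:steklov}(ii) with $u=L^{-1/2}$. Let $L/2\le\ell\le3L$. The
right-hand side of \eqref{eq:size} is integrable, so
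\[
 \|I_\ell(f-\varphi)\|_p\le c\,L^{-\lambda}\|f-\varphi\|_p
 \le c\,L^{-\lambda}\omega .
\]
For $\varphi$ we integrate by parts, using $R_\ell'=P_\ell w$ and
$R_\ell(-1)=0$:
\[
 I_\ell\varphi=R_\ell(\tau)h(\tau)M_\tau\varphi
 -\int_{-1}^\tau R_\ell(t)\,\partial_t\bigl(h(t)M_t\varphi\bigr)\dd t .
\]
Now \eqref{eq:size} and Lemma~\ref{lem:steklov}(i),(ii) give
\[
 \|I_\ell\varphi\|_p\le c\,L^{-\lambda-1}\bigl(\|\varphi\|_p+\|\LB\varphi\|_p\bigr)
 \le c\,L^{-\lambda}\bigl(L^{-1}\|f\|_p+\omega\bigr).
\]
Add the two bounds, multiply by $|b_\ell|Z_\ell\le c\,|b_\ell|L^{2\lambda}$,
and sum over $\ell$.
\end{proof}

\subsection{Lower bounds}

Consecutive values of $V_L^\delta\one$ differ by a multiple of a single
Gegenbauer polynomial, whose generating function is singular at $e^{i\delta}$.
An Abelian argument, the easy half of Darboux's method, then suffices.

\begin{theorem}\label{thm:lower}
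There is a constant $c=c(d,\delta)>0$ such that
$\|V_L^\delta\one\|_p\ge c\,L^{\lambda-1}$ for infinitely many $L$.
\end{theorem}

\begin{proof}
By \eqref{eq:polar}, $V_L^\delta\one$ is the constant
$A_L:=\int_{-1}^\tau v_Lw\dd t$, which depends only on $L$, $d$ and $\delta$.
It is therefore enough to rule out $A_L=o(L^{\lambda-1})$. Suppose that this
holds. By \eqref{eq:R},
\[
 A_{n+1}-A_n=Z_{n+1}R_{n+1}(\tau)
 =-\frac1d\,(1-\tau^2)\,w(\tau)\,Z_{n+1}\Pt_n(\tau).
\]
Here $(1-\tau^2)w(\tau)\ne0$, and $\binom{n+d}{n}\le c\,(n+1)Z_{n+1}$. Hence
the numbers $e_n:=\binom{n+d}{n}\Pt_n(\tau)$ satisfy $e_n=o(n^\lambda)$, and so
\[
 \sum_{n\ge0}|e_n|\,r^n=o\bigl((1-r)^{-\lambda-1}\bigr)\qquad\text{as }r\to1^-.
\]
But at $z=re^{i\delta}$ we have $1-2\tau z+z^2=(1-r)(1-re^{2i\delta})$, which
has modulus at most $2(1-r)$. By \eqref{eq:gen}, the same sum is at least
$\bigl(2(1-r)\bigr)^{-\lambda-1}$. This is a contradiction.
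\end{proof}

\section{The filtered local convolution}\label{sec:filter}

\begin{theorem}\label{thm:filter}
Let $g$ be a filter of order $\kappa$. For $f\in\Lp$ and $L\ge1$, with
$c=c(d,\delta,\kappa,g)$,
\[
 \|V_{L,g}^\delta f\|_p\le c\,L^{\lambda-\kappa-1}
 \Bigl(L^{-1}\|f\|_p+\omega_2\bigl(f,L^{-\frac12}\bigr)_p\Bigr).
\]
\end{theorem}

The exponent $\lambda-\kappa-1$ equals $-(\kappa-\frac d2+\frac32)$. As before,
Lemma~\ref{lem:steklov}(iii) gives a bound for smooth functions.

\begin{corollary}\label{cor:filter}
Let $g$ be a filter of order $\kappa$. For $s\ge2$, $f\in\W{s}$ and $L\ge1$,
with $c=c(d,p,s,\delta,\kappa,g)$,
\[
 \|V_{L,g}^\delta f\|_p\le c\,L^{-(\kappa-\frac d2+\frac52)}\|f\|_{\W{s}} .
\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
For $L\ge4(\kappa+2)$, insert Lemma~\ref{lem:filter} into Lemma~\ref{lem:main}.
For the finitely many smaller $L$ the kernels are bounded, so
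$\|V_{L,g}^\delta f\|_p\le c\|f\|_p$, which is enough.
\end{proof}

\begin{remark}
The operators $M_t$, $V_L^\delta$ and $V_{L,g}^\delta$ commute with
$(-\LB)^{s/2}$. Apply Theorems~\ref{thm:upper} and \ref{thm:filter} and
Lemma~\ref{lem:steklov}(iii) to both $f$ and $(-\LB)^{s/2}f$, and add. This
gives the same estimates with the norm of $\W{s}$ in place of that of $\Lp$,
which are \cite[Theorems~3.4 and 4.3]{WSW}.
\end{remark}

\section{Proofs for Section~\ref{sec:kernels}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
Integrating \eqref{eq:ode} over $[-1,t]$ gives \eqref{eq:R}. Let
$t=\cos\theta$. For $0\le\phi\le\pi/2$ we have $\sin\phi\ge2\phi/\pi$, so
\[
 |\cos\theta+i\sin\theta\cos\phi|=(1-\sin^2\theta\,\sin^2\phi)^{1/2}
 \le e^{-\phi^2(1-t^2)/5}.
\]
The modulus of the integrand in \eqref{eq:laplace} is symmetric about
$\phi=\pi/2$. Therefore
\[
 |P_\ell(t)|\le c\int_0^\infty e^{-\ell\phi^2(1-t^2)/5}\,\phi^{d-2}\dd\phi
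 =c\,\bigl(\ell(1-t^2)\bigr)^{-\lambda}.
\]
The same bound in dimension $d+2$ gives
$|\Pt_{\ell-1}(t)|\le c\,(\ell(1-t^2))^{-\lambda-1}$, the case $\ell=1$ being
trivial. Since $w(t)=c\,(1-t^2)^{\lambda-1/2}$, these two bounds and
\eqref{eq:R} give \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coef}]
By \eqref{eq:rec}, $tP_k$ is a convex combination of $P_{k-1}$ and $P_{k+1}$.
Multiplying $m$ times by $1-t$, we get
\begin{equation}\label{eq:band}
 (1-t)^mP_\ell=\sum_{k\ge0,\ |k-\ell|\le m}\gamma_kP_k,\qquad
 \sum_k|\gamma_k|\le2^m .
\end{equation}
By \eqref{eq:orth},
$b_\ell=\int_{-1}^1(1-t)^mP_\ell\,v\,w\dd t=\sum_k\gamma_ka_k$.

The operator $D:=(1-t^2)\partial_t^2-(2\lambda+1)t\,\partial_t$ satisfies
$DP_k=-\mu_kP_k$ by \eqref{eq:ode}. Its leading coefficient vanishes at $t=1$,
so it lowers the order of a zero at $t=1$ by at most one. Apply $D^j$ to
\eqref{eq:band}, where $0\le j<m$, and set $t=1$. Since $P_k(1)=1$, we obtain
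$\sum_k\gamma_k\mu_k^j=0$. Hence
$b_\ell=\sum_k\gamma_k\bigl(a_k-q(\mu_k)\bigr)$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
We apply Lemma~\ref{lem:coef} with $a_k=g(k/L)$. If $\ell\le L-m$ or
$\ell\ge2L+m$, then $a_k$ is constant for $|k-\ell|\le m$, so $b_\ell=0$. Now
let $L-m<\ell<2L+m$, which implies $L/2\le\ell\le3L$. Put
\[
 s_k:=\frac{\mu_k+\lambda^2}{L^2}=\frac{(k+\lambda)^2}{L^2},\qquad
 G(s):=g\bigl(\sqrt s-\lambda/L\bigr).
\]
Then $a_k=G(s_k)$, and a polynomial in $s_k$ is a polynomial of the same degree
in $\mu_k$. The interval $J:=[s_{\ell-m},s_{\ell+m}]$ has length at most $c/L$.
It lies in $[1/4,\infty)$, where each derivative of $\sqrt s$ is bounded.

The derivatives $g,g',\dots,g^{(\kappa)}$ are bounded and Lipschitz, so
$G^{(\kappa)}$ is Lipschitz on $J$, uniformly in $L$ and $\ell$. The Taylor
polynomial of $G$ of degree $\kappa$ at $s_\ell$ therefore gives
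$|b_\ell|\le c\,L^{-\kappa-1}$. We use this for the at most $4m$ values of
$\ell$ that lie within $m$ of $L$ or $2L$.

The other values, fewer than $L$ in number, satisfy $L+m<\ell<2L-m$. For them
$\sqrt s-\lambda/L\in(1,2)$ on $J$, so $G\in C^{\kappa+2}(J)$ with
$|G^{(\kappa+2)}|\le c$. The Taylor polynomial of degree $\kappa+1=m-1$ gives
$|b_\ell|\le c\,L^{-\kappa-2}$. Summing over $\ell$ yields
$\sum_\ell|b_\ell|\le c\,L^{-\kappa-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP}
H.~Berens, P.~L. Butzer and S.~Pawelke.
Limitierungsverfahren von Reihen mehrdimensionaler Kugelfunktionen und deren
Saturationsverhalten.
\emph{Publ. Res. Inst. Math. Sci. Ser. A}, 4:201--268, 1968.

\bibitem{BC}
A.~Bonami and J.-L. Clerc.
Sommes de Ces\`aro et multiplicateurs des d\'eveloppements en harmoniques
sph\'eriques.
\emph{Trans. Amer. Math. Soc.}, 183:223--263, 1973.

\bibitem{BrC}
L.~Brandolini and L.~Colzani.
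Localization and convergence of eigenfunction expansions.
\emph{J. Fourier Anal. Appl.}, 5:431--447, 1999.

\bibitem{CW}
R.~R. Coifman and G.~Weiss.
\emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}.
Lecture Notes in Mathematics 242. Springer, 1971.

\bibitem{FW}
C.~L. Frenzen and R.~Wong.
A uniform asymptotic expansion of the Jacobi polynomials with error bounds.
\emph{Canad. J. Math.}, 37:979--1007, 1985.

\bibitem{IPX}
K.~Ivanov, P.~Petrushev and Y.~Xu.
Sub-exponentially localized kernels and frames induced by orthogonal expansions.
\emph{Math. Z.}, 264:361--397, 2010.

\bibitem{NPW}
F.~J. Narcowich, P.~Petrushev and J.~D. Ward.
Localized tight frames on spheres.
\emph{SIAM J. Math. Anal.}, 38:574--594, 2006.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}.
\url{https://dlmf.nist.gov}.

\bibitem{PX}
P.~Petrushev and Y.~Xu.
Localized polynomial frames on the interval with Jacobi weights.
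\emph{J. Fourier Anal. Appl.}, 11:557--575, 2005.

\bibitem{Pin}
M.~A. Pinsky.
Pointwise Fourier inversion and related eigenfunction expansions.
\emph{Comm. Pure Appl. Math.}, 47:653--681, 1994.

\bibitem{PT}
M.~A. Pinsky and M.~E. Taylor.
Pointwise Fourier inversion: a wave equation approach.
\emph{J. Fourier Anal. Appl.}, 3:647--703, 1997.

\bibitem{Sz}
G.~Szeg\H{o}.
\emph{Orthogonal Polynomials}, 4th edition.
American Mathematical Society, 1975.

\bibitem{Tel}
S.~A. Telyakovski\u{\i}.
Riemann's localization principle. An estimate for the rate of convergence.
\emph{J. Math. Sci.}, 155, 2008 (Russian original 2007).

\bibitem{WL}
K.~Wang and L.~Li.
\emph{Harmonic Analysis and Approximation on the Unit Sphere}.
Science Press, Beijing, 2006.

\bibitem{WSW}
Y.~G. Wang, I.~H. Sloan and R.~S. Womersley.
Riemann localisation on the sphere.
\emph{J. Fourier Anal. Appl.}, 24:141--183, 2018.
Statement numbers refer to arXiv:1510.06834.

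\end{thebibliography}
\end{document}
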